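\documentclass[reqno,10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caV}{\mathcal{V}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\fc}{\mathrm{fc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
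\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title[Local laws for deformed sparse random matrices]
{A short proof of the local laws for deformed sparse random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Local law, sparse random matrices, fluctuation averaging}
\subjclass[2020]{60B20, 15B52, 60E15}

\begin{document}

\begin{abstract}
We study $H=W+\lambda V$, where $W$ is a symmetric sparse random matrix with
sparsity parameter $q$ and $V$ is diagonal. We give a short proof of the averaged
and entrywise local laws of Lee and Yeo, up to the spectral edges. The proof also
lowers the error in the averaged law to $q^{-2}+(N\eta)^{-1}$, the bound known for
$\lambda=0$. No cumulant expansion is used. We combine Schur's formula with a
general fluctuation averaging inequality, obtained by integrating out randomly
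chosen rows.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the \emph{deformed sparse random matrix}
\begin{equation}
H=W+\lambda V .
\end{equation}
Here $W$ is an $N\times N$ real symmetric matrix with independent centered entries,
$V$ is a random or deterministic diagonal matrix, and $\lambda\ge0$ is bounded. The
sparsity of $W$ is measured by a parameter $q$. In the basic example, a centered
and normalized Erd\H{o}s--R\'enyi adjacency matrix, $q^2$ is the mean degree. When
$q\sim N^{1/2}$, $H$ is a deformed Wigner matrix.

A local law approximates $g(z)=N^{-1}\Tr(H-z)^{-1}$ for $\eta=\Im z$ almost as
small as $1/N$. Sparsity moves the spectral edges by an amount of order $q^{-2}$, so
a precise law near the edges needs a corrected limiting measure. For $\lambda=0$, Lee
and Schnelli \cite{LS18} found such a correction and proved a local law with error
\begin{equation}\label{eq:Phi}
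\Phi:=\frac1{q^2}+\frac1{N\eta}.
\end{equation}
For general $\lambda$, Lee and Yeo \cite{LY} introduced a refined deformed semicircle
law. They proved that its Stieltjes transform approximates $g$ with error
\begin{equation}\label{eq:LY}
\min\Big\{\frac1{q^{3/2}}+\frac1{N^{1/4}q^{1/2}},\
\frac1{q^2\sqrt{\varkappa_E+\eta}}\Big\}+\frac1{N\eta},
\end{equation}
where $\varkappa_E$ is the distance from $E=\Re z$ to the nearest edge. They expected
that the gap between \eqref{eq:Phi} and \eqref{eq:LY} could be closed. Their proof,
the only one we know of, is a recursive moment estimate. It uses cumulant expansions
nested three deep, and a separate recursive estimate for an auxiliary matrix.

We prove the averaged law with the smaller error \eqref{eq:Phi} (Theorem
\ref{thm:av}), together with the entrywise law of \cite{LY} (Theorem \ref{thm:entry}).
The main tool is the following inequality (Proposition \ref{prop:FA}). Let $\E_j$
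integrate out the $j$-th row of $W$, and let $Q_j=1-\E_j$. For arbitrary functions
$f_1,\dots,f_N$ of $W$ of polynomial size,
\begin{equation}\label{eq:intro}
\max_i\frac1N\sum_j(1+\E_j)|Q_jf_i|^2\prec\rho^2
\qquad\Longrightarrow\qquad
\frac1N\sum_iQ_if_i\prec\rho ,
\end{equation}
where $\prec$ is the usual high probability bound up to factors $N^{\epsilon}$. The
hypothesis involves only first differences, and only their mean square. The proof
takes less than a page and does not mention resolvents. Given \eqref{eq:intro}, the
refined self-consistent equation comes from a Taylor expansion of Schur's formula.
Apart from the definition of the limiting measure, the only outside inputs are
classical inequalities for martingales and for sums of independent variables.

\subsection{Related works}
The deformed semicircle law is due to Pastur \cite{Pa}. Its regularity was studied in
\cite{Bi}, and local versions for deformed Wigner matrices were proved in
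\cite{LS13,LSSY,HKR}. The local law for sparse matrices goes back to \cite{EKYY1}. We
follow the general scheme of \cite{EKYY1,EKYY2,LS13}: Schur's formula, a weak law,
fluctuation averaging, and stability. The refined measure is taken from \cite{LY}, as
is the observation behind it, that $N^{-1}\sum_kG_{kk}^2$ is close to $1$ near the
edges. We use no lemma of \cite{LY}.

Fluctuation averaging originates in \cite{EYY}. The standard proof expands high
moments in minors \cite{EKYY2,BK}. For sparse matrices the resulting bound contains
the term $q^{-2}$, which is as large as the correction we need to see. Other routes to
local laws include a Stein-type method for Wigner matrices \cite{GNT} and the Bernoulli
flow for the bulk of Erd\H{o}s--R\'enyi graphs \cite{HK}.

The closest antecedent of \eqref{eq:intro} comes from learning theory. Bousquet,
Klochkov and Zhivotovskiy \cite[Theorem 4]{BKZ}, building on \cite{FV}, bound sums of
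conditionally centered functions with uniformly bounded differences; see \cite{NN} for
a recent sharpening. We borrow their dyadic telescoping. A uniform bound on the
differences would again leave the term $q^{-2}$ in our problem. We therefore replace
their fixed blocks of coordinates by an average over random rows, and McDiarmid's
inequality by the self-normalized martingale inequality of Bercu and Touati \cite{BT}.
The result can be viewed as a discrete analogue of Meyer's bound for the Gaussian
divergence \cite[Section 1.5]{Nu}.

\subsection{Organization of the paper}
Section \ref{sec:def} contains the model and the results. Section \ref{sec:prelim}
gives the deterministic analysis, some standard tools, and an outline. The a priori
resolvent bounds are in Section \ref{sec:primary}, and \eqref{eq:intro} is proved in
Section \ref{sec:FA}. Section \ref{sec:proof} completes the proofs.

\subsection{Notations}
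The letters $c,C$ denote positive constants independent of $N$, which is always taken
large. We write $a\sim b$ if $cb\le a\le Cb$. The $\ell^r$ norm of a vector is
$\|\cdot\|_r$, and $e_k$ are the standard basis vectors. An event holds \emph{with high
probability} if its complement has probability $O(N^{-D})$ for every $D$. We write
$X\prec Y$, or $X=O_\prec(Y)$, if for every $\epsilon>0$ we have $|X|\le N^\epsilon Y$
with high probability. Such bounds are always uniform in the matrix indices and in
$z=E+\ii\eta$. They can be added, multiplied, and maximized over polynomially many
indices.

\section{Definition and main results}\label{sec:def}

\subsection{Definition of the model}

\begin{definition}[Sparse random matrices]\label{def:W}
Fix $\delta>0$ and let $N^\delta\le q\le N^{1/2}$. The matrix $W$ is real symmetric,
and its entries $(W_{ij})_{i\le j}$ are independent and centered, with
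\begin{equation}\label{eq:mom}
\E W_{ij}^2=\frac1N\quad(i\ne j),\qquad
\E|W_{ij}|^k\le\frac{C_k}{Nq^{k-2}}\quad(k\ge2,\ \text{all }i,j).
\end{equation}
The off-diagonal entries have a common fourth cumulant $s/(Nq^2)$, with $s\ge0$. We set
$\sigma:=\sqrt s/q=O(q^{-1})$.
\end{definition}

\begin{assumption}\label{ass:V}
Let $\nu$ be a fixed compactly supported probability measure, and let $I_\nu$ be the
convex hull of its support. We assume $0\le\lambda\le\lambda'$ for a constant
$\lambda'>0$ with
\begin{equation}\label{eq:nu}
\inf_{x\in I_\nu}\int\frac{\dd\nu(v)}{(v-x)^2}>\lambda'^2 .
\end{equation}
The matrix $V=\diag(V_1,\dots,V_N)$ is of one of the following types.
\begin{enumerate}
\item The $V_i$ are i.i.d.\ with law $\nu$ and independent of $W$.
\item The $V_i$ are deterministic, $N^{-1}\sum_i\delta_{V_i}\to\nu$ weakly, and
$\max_i\dist(V_i,I_\nu)\to0$.
\end{enumerate}
\end{assumption}

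\begin{remark}
These conditions follow from Definition 2.1 and Assumptions 2.3--2.5 of \cite{LY}.
There the absence of outliers in (2) is expressed through uniform convergence of
Stieltjes transforms on compact sets disjoint from $\supp\nu$. We read these sets as
being allowed to meet the real axis, since otherwise the disjointness would be
automatic. The absence of outliers is used in this form in \cite[Appendix A.2]{LY}.
The results of \cite{LY} are stated on an event $\Xi$ determined by $V$. Ours need no
such restriction, so they hold on $\Xi$ in particular.
\end{remark}

\subsection{The refined deformed semicircle law}
Write $v_i:=\lambda V_i$. Following \cite{LY}, split each $v_i$ into two atoms:
\begin{equation}
\mu:=\frac1{2N}\sum_i\big(\delta_{v_i+\sigma}+\delta_{v_i-\sigma}\big),
\qquad m_\mu(\zeta):=\int\frac{\dd\mu(v)}{v-\zeta}.
\end{equation}
The refined law $\wt\rho_\fc$ is the free additive convolution of $\mu$ and the
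semicircle law. Its Stieltjes transform $m\equiv\wt m_\fc$ is the unique analytic map
of the upper half-plane $\C^+$ to itself that satisfies \cite{Pa,Bi}
\begin{equation}\label{eq:m}
m(z)=m_\mu\big(z+m(z)\big).
\end{equation}
Equivalently, $m=N^{-1}\sum_i\wt{\mathsf M}_i$, where
$\wt{\mathsf M}_i:=\big(v_i-z-m-\sigma^2(v_i-z-m)^{-1}\big)^{-1}$.

\subsection{Main results: Local laws}
Let $G(z):=(H-z)^{-1}$ and $g(z):=N^{-1}\Tr G(z)$. Fix any $E_0>0$ and $\tau\in(0,1)$,
and let
\[
\caD_\tau:=\{E+\ii\eta:\ |E|\le E_0,\ N^{-1+\tau}\le\eta\le3\}.
\]

\begin{theorem}[Averaged local law]\label{thm:av}
Let $W$ and $V$ satisfy Definition \ref{def:W} and Assumption \ref{ass:V}. Then,
uniformly on $\caD_\tau$,
\begin{equation}
|g(z)-\wt m_\fc(z)|\prec\frac1{q^2}+\frac1{N\eta}.
\end{equation}
\end{theorem}

\begin{theorem}[Entrywise local law]\label{thm:entry}
Under the same assumptions, uniformly on $\caD_\tau$,
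\begin{equation}
\max_{i,j}|G_{ij}(z)-\delta_{ij}\wt{\mathsf M}_i(z)|\prec
\frac1q+\sqrt{\frac{\Im\wt m_\fc(z)}{N\eta}}+\frac1{N\eta}.
\end{equation}
\end{theorem}

Theorem \ref{thm:entry} is \cite[Theorem 2.13]{LY}. The main theorem of that paper,
\cite[Theorem 2.12]{LY}, is the following consequence of Theorem \ref{thm:av}.

\begin{corollary}
Uniformly on $\caD_\tau$, $|g-\wt m_\fc|$ is $O_\prec$ of \eqref{eq:LY}, where
$\varkappa_E$ is the distance from $E$ to the nearer endpoint of $\supp\wt\rho_\fc$.
\end{corollary}

\begin{proof}
The supports of $\mu$, and hence of $\wt\rho_\fc$, are uniformly bounded. Thus
$\varkappa_E+\eta\le C$, and both terms in the minimum in \eqref{eq:LY} are at least
$cq^{-2}$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Properties of the refined measure and stability}
Let $I:=[\min_iv_i,\max_iv_i]$. Besides $|v_i|\le C$, we need only one property of $V$.

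\begin{lemma}\label{lem:V}
There is a constant $c_0>0$ such that, with high probability if $V$ is random,
\begin{equation}\label{eq:V}
\frac1N\sum_i\frac1{(|v_i-x|+c_0)^2}\ge1\qquad\text{for all }x\in I.
\end{equation}
\end{lemma}

\begin{proof}
The open sets $\{x:\int(|v-x|+c)^{-2}\dd\nu(v)>\lambda'^2\}$ increase as
$c\downarrow0$. By \eqref{eq:nu} and monotone convergence they cover $I_\nu$. So one of
them contains a compact interval $U$ with $I_\nu$ in its interior; fix this $c$. The
integrand is bounded and Lipschitz in $(v,x)$. Applying Hoeffding's inequality or weak
convergence at finitely many points $x$, we get
$N^{-1}\sum_i(|V_i-x|+c)^{-2}\ge\lambda'^2$ on $U$. All $V_i$ lie in $U$, and
$|v_i-\lambda x|+\lambda'c\le\lambda'(|V_i-x|+c)$. Take $c_0=\lambda'c$.
\end{proof}

From now on we condition on $V$, and treat the $v_i$ as bounded deterministic numbers
satisfying \eqref{eq:V}. All estimates are uniform over such $v_i$. For
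$z\in\caD_\tau$ define
\begin{equation}
\omega:=z+m,\qquad y:=\Im\omega,\qquad \alpha:=y+\frac\eta y,\qquad
F(\zeta):=\zeta-m_\mu(\zeta).
\end{equation}
Equation \eqref{eq:m} says that $F(\omega)=z$. The parameter $\alpha$ takes the place
of the usual $\sqrt{\varkappa_E+\eta}$, and spares us any analysis of the support of
$\wt\rho_\fc$. Let $J:=I+[-\sigma,\sigma]$, an interval containing $\supp\mu$.

\begin{lemma}\label{lem:det}
The following hold on $\caD_\tau$.
\begin{enumerate}
\item $|m|\le1$, and $c_0/4\le|v-\omega|\le C$ for all $v\in J$.
\item $|F'(\omega)|\sim\alpha$. Moreover, $|F''(\omega)|\ge c$ if $\alpha\le c$.
\item $2\sqrt\eta\le\alpha\le5$ and $0\le\partial_\eta\alpha\le\alpha/\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The imaginary part of \eqref{eq:m} reads
\begin{equation}\label{eq:im}
\int\frac{\dd\mu(v)}{|v-\omega|^2}=1-\frac\eta y<1 .
\end{equation}
Hence $|m|\le1$ by the Cauchy--Schwarz inequality. If $|\omega-x|\le c_0/2$ for some
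$x\in I$, then $|v_i\pm\sigma-\omega|\le|v_i-x|+c_0$, and \eqref{eq:V} contradicts
\eqref{eq:im}. Since $\sigma\to0$, this proves (1).

Put $t=v-\Re\omega$. By \eqref{eq:im},
\[
F'(\omega)=1-\int\frac{\dd\mu(v)}{(v-\omega)^2}
=\frac\eta y+2y\int\frac{y-\ii t}{|v-\omega|^4}\,\dd\mu(v).
\]
Thus $|F'(\omega)|\le C\alpha$ and $\Re F'(\omega)\ge\eta/y+cy^2$. This gives
$|F'(\omega)|\ge c\alpha$ if $y\ge c_0/8$. If $y<c_0/8$, then by (1) $t$ has a fixed
sign on $J$ and $|t|\ge c_0/8$. Therefore $|\Im F'(\omega)|\ge cy$, and
$|F''(\omega)|=2|\int t^{-3}\dd\mu|+O(y)\ge c-Cy$. This proves (2).

The first claim in (3) follows from $\eta\le y\le4$. Differentiating $F(\omega)=z$ gives
$\partial_\eta y=\Re(1/F'(\omega))$. This lies in $[0,y/\eta]$ because
$\Re F'(\omega)\ge\eta/y$. The second claim follows.
\end{proof}

\begin{lemma}[Stability]\label{lem:stab}
There are constants $c_*,C_*>0$ with the following property. Fix $|E|\le E_0$ and
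$\eta_0\ge N^{-1+\tau}$. Let $u:[\eta_0,3]\to\C^+$ be continuous, and let
$\theta:[\eta_0,3]\to(0,c_*]$ be continuous and nonincreasing. If
\[
|u-m_\mu(z+u)|\le\theta(\alpha+\theta)\qquad
\text{for all }z=E+\ii\eta,\ \eta\in[\eta_0,3],
\]
then $|u-m|\le C_*\theta$ for all these $z$.
\end{lemma}

\begin{proof}
Let $d=|u-m|$. At $\eta=3$ we have $d\le7\theta$, since $|m_\mu'(\zeta)|\le1/9$ for
$\Im\zeta\ge3$. Note that $u-m_\mu(z+u)=F(z+u)-F(\omega)$. Taylor expansion around
$\omega$ and Lemma \ref{lem:det} give constants $L\ge3$ and $c_1>0$ such that, whenever
$d\le c_1$,
\begin{align}
\alpha d&\le L\big(\theta(\alpha+\theta)+d^2\big),\label{eq:s1}\\
d^2&\le L\big(\theta(\alpha+\theta)+\alpha d\big)\qquad\text{if also }\alpha\le c_1.
\label{eq:s2}
\end{align}
We choose $C_*>3L$ large, and then $c_*$ so small that $(C_*+10L^2)c_*\le c_1$.

By monotonicity, the set where $\alpha\ge10L^2\theta$ is empty or an interval
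containing $\eta=3$. On it, \eqref{eq:s1} excludes the value $d=3L\theta$, so
$d<3L\theta$ there by continuity. Off this set, \eqref{eq:s2} excludes the value
$d=C_*\theta$ if $C_*$ is large. Thus $d\ne C_*\theta$ on all of $[\eta_0,3]$, and the
claim follows by continuity.
\end{proof}

We also record that, with $r_i=(v_i-\zeta)^{-1}$ and $\sigma\max_i|r_i|\le1/2$,
\begin{equation}\label{eq:mmu}
m_\mu(\zeta)=\frac1N\sum_i\frac{r_i}{1-\sigma^2r_i^2}
=\frac1N\sum_i(r_i+\sigma^2r_i^3)+O\big(\sigma^4\max_i|r_i|^5\big).
\end{equation}

\subsection{Minors and resolvent identities}
Let $G^{(i)}$ be the resolvent of $H$ with the $i$-th row and column removed, extended
by zeros to an $N\times N$ matrix. Put $g^{(i)}:=N^{-1}\Tr G^{(i)}$ and
$w_i:=\sum_{k\ne i}W_{ik}e_k$. We use the standard identities (see \cite{BK})
\begin{gather}
G^{(i)}_{kl}=G_{kl}-\frac{G_{ki}G_{il}}{G_{ii}},\qquad
G_{ij}=-G_{ii}(G^{(i)}w_i)_j\quad(j\ne i),\qquad
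\|Ge_i\|_2^2=\frac{\Im G_{ii}}\eta,\label{eq:id}\\
\frac1{G_{ii}}=v_i-z-g^{(i)}-Z_i.\label{eq:schur}
\end{gather}
In Schur's formula \eqref{eq:schur}, $Z_i=Z_i'+Z_i''$ with
\[
Z_i':=\sum_k\Big(W_{ik}^2-\frac1N\Big)G^{(i)}_{kk},\qquad
Z_i'':=\sum_{k\ne l}W_{ik}G^{(i)}_{kl}W_{il}-W_{ii}.
\]
The last identity in \eqref{eq:id}, Ward's identity, also holds for $G^{(i)}$. From
\eqref{eq:id} we get
\begin{equation}\label{eq:ggi}
|g-g^{(i)}|\le\frac{\|Ge_i\|_2^2}{N|G_{ii}|}\le\frac1{N\eta}.
\end{equation}

\subsection{Partial expectations and large deviations}
Let $\E_i$ be the expectation over $(W_{ik})_{k=1}^N$ with all other entries fixed, and
let $Q_i:=1-\E_i$. The $\E_i$ commute and are contractions on every $L^p$.

Call $X$ \emph{tame} if $\|X\|_{L^p}\le C_pN^C$ for all $p$, with $C$ independent of
$p$. The entries of $W$, $G$ and $G^{(i)}$ are tame, and so is $1/G_{ii}$ by
\eqref{eq:schur}. If $X$ is tame and $X\prec Y$, then the part of $X$ on which
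$|X|>N^\epsilon Y$ has every $L^p$ norm smaller than every power of $N$. This has two
consequences, which we use freely. First, $\E_iX\prec\E_iY+N^{-D}$ for every $D$.
Second, for tame $X$ and deterministic $Y\ge N^{-C}$, the bound $X\prec Y$ is equivalent
to $\|X\|_{L^p}\prec Y$ for every fixed $p$.

We need two classical inequalities, in which $p\ge2$ and $C_p$ depends only on $p$.
Burkholder's inequality \cite{Bu} states that martingale differences $d_k$ satisfy
\begin{equation}\label{eq:Bu}
\Big\|\sum_kd_k\Big\|_{L^p}\le C_p\Big\|\Big(\sum_k|d_k|^2\Big)^{1/2}\Big\|_{L^p}
\le C_p\Big(\sum_k\|d_k\|_{L^p}^2\Big)^{1/2}.
\end{equation}
The Hoffmann-J{\o}rgensen inequality (see \cite{Ta}) states that independent centered
random vectors $X_k$ in a Banach space satisfy
\begin{equation}\label{eq:HJ}
\Big(\E\Big\|\sum_kX_k\Big\|^p\Big)^{1/p}\le
C_p\Big(\E\Big\|\sum_kX_k\Big\|+\big(\E\max_k\|X_k\|^p\big)^{1/p}\Big).
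\end{equation}
They give the following bounds, whose scalar versions are well known \cite{EKYY1}.

\begin{lemma}\label{lem:LD}
Let $x_k$ be vectors in a finite-dimensional normed space, and let $A$ be a complex
symmetric matrix, all independent of the $i$-th row of $W$. With sums over indices
different from $i$,
\begin{align}
\Big\|\sum_kW_{ik}x_k\Big\|&\prec\E_i\Big\|\sum_kW_{ik}x_k\Big\|
+\frac1q\max_k\|x_k\|,\label{eq:LD1}\\
\sum_k\Big(W_{ik}^2-\frac1N\Big)A_{kk}&\prec\frac1q\max_k|A_{kk}|,\label{eq:LD2}\\
\sum_{k\ne l}W_{ik}A_{kl}W_{il}&\prec\frac1{\sqrt N}\max_k\|Ae_k\|_2
+\frac1q\max_{k,l}|A_{kl}|.\label{eq:LD3}
\end{align}
For scalar $x_k$, the expectation in \eqref{eq:LD1} is at most
$(N^{-1}\sum_k|x_k|^2)^{1/2}$.
\end{lemma}

\begin{proof}
Condition on $x_k$ and $A$, and scale each right side to be $1$. By \eqref{eq:mom},
$\E\max_k|W_{ik}|^p\le C_pNq^{-p}$. So \eqref{eq:HJ} and Markov's inequality give
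\eqref{eq:LD1}. They also give \eqref{eq:LD2}, as that sum has variance $O(1)$. In
particular $\|w_i\|_2^2\le2$ with high probability. The sum in \eqref{eq:LD3} is twice
the sum of the martingale differences $W_{il}S_l$, where $S_l=\sum_{k<l}W_{ik}A_{kl}$.
Their square function is at most $\|w_i\|_2\max_l|S_l|$, which is $O_\prec(1)$ by
\eqref{eq:LD1}. Now apply \eqref{eq:Bu}.
\end{proof}

\subsection{Outline of proof}
We write
\begin{equation}\label{eq:split}
g=\frac1N\sum_i\E_iG_{ii}+\frac1N\sum_iQ_iG_{ii}.
\end{equation}
The first sum is computed by expanding \eqref{eq:schur} in $Z_i$. This variable is
centered, and near the edges $\E_iZ_i^2$ is close to $\sigma^2$. We may therefore replace
it by $\pm\sigma$, which produces $m_\mu(z+g)$. The second sum is bounded by
\eqref{eq:intro}. Since removing row $j$ changes $G_{ii}$ by $G_{ij}^2/G_{jj}$, the input
for \eqref{eq:intro} is a bound on the $\ell^4$ norm of a row of $G$. This comes from
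\eqref{eq:LD1}. Lemma \ref{lem:stab} then turns the equation for $g$ into the local law.

\section{Primary estimates}\label{sec:primary}

Recall $\Phi$ from \eqref{eq:Phi}. For a deterministic $\theta=\theta(z)\in[\Phi,1]$,
which will be a bound on $|g-m|$, define
\begin{equation}
\Gamma:=\sqrt{\frac{y+\theta}{N\eta}},\qquad\Psi:=\frac1q+\Gamma .
\end{equation}
Then $\Gamma^2\ge1/N$ and $\Psi^2\le C\Phi$, and $\Phi$ is at most a negative power of
$N$. We also set
\[
K:=\max_{i,j}|G_{ij}|+\max_i|G_{ii}|^{-1},\qquad R_r:=\max_k\|Ge_k\|_r .
\]

\subsection{Weak estimates}

\begin{lemma}\label{lem:rows}
Let $K_0$ be a constant and $\chi:=\mathbf 1(K\le K_0)$. If $\chi|g-m|\prec\theta$, then
\begin{equation}\label{eq:rows}
\chi R_2^2\prec N\Gamma^2,\qquad
\chi\big(|G_{ij}|+|Z_i'|+|Z_i''|\big)\prec\Psi\quad(j\ne i).
\end{equation}
\end{lemma}

\begin{proof}
On $\{K\le K_0\}$, the first identity in \eqref{eq:id} gives
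\begin{equation}\label{eq:minor}
\max_k\|G^{(i)}e_k\|_r\le(1+K_0^2)R_r\qquad(1\le r\le\infty).
\end{equation}
For $r\in\{2,4\}$, the second identity and \eqref{eq:LD1} in $\ell^r$, with
$x_k=G^{(i)}e_k$, then give
\begin{equation}\label{eq:lr}
\chi\sum_{j\ne i}|G_{ij}|^r\prec\chi\,\E_i\|G^{(i)}w_i\|_r^r+q^{-r}\chi R_r^r .
\end{equation}
By Ward's identity, $\E_i\|G^{(i)}w_i\|_2^2=\Im g^{(i)}/\eta$. By \eqref{eq:ggi}, $\chi$
times this is $O_\prec(N\Gamma^2)$. Add the diagonal term $|G_{ii}|^2\le CN\Gamma^2$ to
\eqref{eq:lr} and maximize over $i$. We get
$\chi R_2^2\prec N\Gamma^2+q^{-2}\chi R_2^2$, and the last term can be absorbed on the
left. The remaining bounds follow from \eqref{eq:id} and the scalar bounds of Lemma
\ref{lem:LD}, using \eqref{eq:minor} for $r=2,\infty$ and $W_{ii}\prec q^{-1}$.
\end{proof}

\begin{lemma}\label{lem:weak}
There is a constant $K_0$ such that $K\le K_0$ with high probability, uniformly on
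$\caD_\tau$.
\end{lemma}

\begin{proof}
Fix $E$, and let $K_0$ be a constant to be chosen. Lemma \ref{lem:rows} applies with
$2K_0$ in place of $K_0$ and with $\theta=1$. Apply it on a grid of values of $\eta$ of
spacing $N^{-5}$, and recall that the entries of $G$ are $N^2$-Lipschitz. Put
$\varepsilon=N^{-\min(\delta,\tau)/4}$. By \eqref{eq:schur} and \eqref{eq:ggi}, with high
probability the following holds for all $\eta\in[N^{-1+\tau},3]$ at once:
\begin{equation}\label{eq:weak}
K\le K_0\quad\Longrightarrow\quad
\max_{i\ne j}|G_{ij}|+\max_i\big|G_{ii}^{-1}-(v_i-z-g)\big|\le\varepsilon .
\end{equation}
At $\eta=3$ we have $\|G\|\le1/3$ and
$|G_{ii}|^{-1}\le|v_i-z|+|W_{ii}|+\|w_i\|_2^2/3$. So, with high probability, $K\le C_1$
there, with $C_1$ independent of $K_0$. We work on these two events.

Suppose that $K\le K_0$ on $[\eta_0,3]$. By \eqref{eq:weak}, on this interval
$|v_i-z-g|\ge1/(2K_0)$ and $G_{ii}=(v_i-z-g)^{-1}+O(\varepsilon)$. Averaging and using
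\eqref{eq:mmu}, we get $g=m_\mu(z+g)+O(\varepsilon)$. Lemma \ref{lem:stab}, with a
constant function $\theta$ of order $\sqrt\varepsilon$, gives $g-m=o(1)$. Hence
$G_{ii}^{-1}=v_i-\omega+o(1)$. By Lemma \ref{lem:det}(1) and \eqref{eq:weak},
$K\le C_2$ on $[\eta_0,3]$, with $C_2$ independent of $K_0$. Choose
$K_0>\max(C_1,C_2)$. Then, by continuity, $K$ never reaches $K_0$.
\end{proof}

We may now drop $\chi$ from \eqref{eq:rows} and \eqref{eq:lr}, and \eqref{eq:minor} holds
with high probability. In particular $|g-m|\prec1$. Define
\[
a_i:=\frac1{v_i-z-g^{(i)}},\qquad r_i:=\frac1{v_i-z-g},\qquad M_i:=\frac1{v_i-\omega}.
\]
The variable $a_i$ is independent of row $i$, and $|a_i|\le1/\eta$. Suppose
$|g-m|\prec\theta$. By \eqref{eq:ggi} and \eqref{eq:rows}, $g-g^{(i)}\prec\Gamma^2$. By
\eqref{eq:schur}, both $1/a_i$ and $1/r_i$ equal $1/G_{ii}+O_\prec(\Psi)$, and
$G_{ii}=a_i+a_iZ_iG_{ii}$. Therefore
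\begin{equation}\label{eq:arM}
|a_i|+|r_i|\prec1,\qquad a_i-r_i\prec\Gamma^2,\qquad r_i-M_i\prec\theta,\qquad
|G_{ii}-a_i|+|Q_iG_{ii}|\prec\Psi .
\end{equation}

\subsection{Fourth moments along a row}
For a function $f$ of $W$, let
\begin{equation}
\caV(f):=\frac1N\sum_j(1+\E_j)|Q_jf|^2 .
\end{equation}

\begin{lemma}\label{lem:four}
If $|g-m|\prec\theta$, then $\caV(G_{ii})\prec\rho^2$, where
$\rho:=\Gamma^2+N^{-1/2}q^{-1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:mom}, \eqref{eq:minor} and \eqref{eq:rows},
\begin{equation}\label{eq:E4}
\E_i\big|(G^{(i)}w_i)_j\big|^4\le\frac3{N^2}\|G^{(i)}e_j\|_2^4
+\frac C{Nq^2}\|G^{(i)}e_j\|_4^4\prec\Gamma^4+\frac{R_4^4}{Nq^2}.
\end{equation}
So \eqref{eq:lr} with $r=4$ gives
\begin{equation}\label{eq:l4}
\sum_{j\ne i}|G_{ij}|^4\prec N\Gamma^4+q^{-2}R_4^4 .
\end{equation}
Adding $|G_{ii}|^4\prec1$, maximizing over $i$ and absorbing, we find
$R_4^4\prec1+N\Gamma^4$. Insert this into \eqref{eq:l4}, and into \eqref{eq:E4} with $i$
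and $j$ exchanged. Since $G_{ij}=-G_{jj}(G^{(j)}w_j)_i$, we obtain
\[
\frac1N\sum_{j\ne i}|G_{ij}|^4\prec\rho^2,\qquad \E_j|G_{ij}|^4\prec\rho^2\quad(j\ne i).
\]
For $j\ne i$ we have $Q_jG_{ii}=Q_j(G_{ij}^2/G_{jj})$, because $G^{(j)}$ is independent
of row $j$. Hence $(1+\E_j)|Q_jG_{ii}|^2\prec|G_{ij}|^4+\rho^2$. By \eqref{eq:arM}, the
term $j=i$ contributes $O_\prec(\Psi^2/N)$ to $\caV(G_{ii})$. Finally,
$\Psi^2/N\le2\rho^2$ since $\Gamma^2\ge1/N$.
\end{proof}

\section{Fluctuation averaging}\label{sec:FA}

In this section we use only the independence of the entries of $W$.

\begin{proposition}\label{prop:FA}
Let $f_1,\dots,f_N$ be uniformly tame functions of $W$, and let $\rho\ge N^{-C}$ be
deterministic. If $\caV(f_i)\prec\rho^2$ uniformly in $i$, then
\[
X:=\frac1N\sum_iQ_if_i\prec\rho .
\]
\end{proposition}

\begin{proof}
We may assume that the $f_i$ are real. Let $T:=N^{-1}\sum_j\E_j$, the operator that
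integrates out a uniformly chosen row. It commutes with every $Q_i$ and is a contraction
on $L^p$. We show that $1-T^n$ costs a factor $\sqrt n$, while $T^{n-1}$ gains a factor
$\sqrt n$.

For a sequence $(j_1,\dots,j_n)\in\{1,\dots,N\}^n$, put
$P_k:=\E_{j_1}\cdots\E_{j_k}$ and $P_0:=1$. The $P_k$ are conditional expectations with
respect to decreasing $\sigma$-algebras. So for any $h_1,\dots,h_n$, the variables
\begin{equation}\label{eq:dk}
d_k:=P_{k-1}Q_{j_k}h_k=(P_{k-1}-P_k)h_k,\qquad k=n,n-1,\dots,1,
\end{equation}
are martingale differences in this order. The average of $P_k$ over all sequences is
$T^k$.

\smallskip\noindent\emph{Step 1. Uniformly in $i$ and $n\ge1$,}
\begin{equation}\label{eq:step1}
(1-T^n)f_i\prec\sqrt n\,\rho .
\end{equation}
Take all $h_k=f:=f_i$ in \eqref{eq:dk}. Then $\sum_kd_k=f-P_nf$, and by Jensen's
inequality
\begin{equation}\label{eq:qv}
d_k^2+P_kd_k^2\le P_{k-1}(1+\E_{j_k})|Q_{j_k}f|^2 .
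\end{equation}
For real $x$ we have $e^{x-x^2/2}\le1+x+x^2/2$, because the derivative of
$\log(1+x+x^2/2)-x+x^2/2$ has the sign of $x$. As $P_kd_k=0$, it follows that
$P_k\exp(td_k-t^2d_k^2/2)\le\exp(t^2P_kd_k^2/2)$ for real $t$. Applying
$P_1,\dots,P_n$ in turn, as in \cite{BT}, we get
\[
\E\exp\Big(t(f-P_nf)-\frac{t^2}2\sum_{k=1}^n(d_k^2+P_kd_k^2)\Big)\le1 .
\]
Insert \eqref{eq:qv} and average over all sequences. By convexity the average can be
moved into the exponent:
\[
\E\exp\Big(t(f-T^nf)-\frac{t^2}2\sum_{k=1}^nT^{k-1}\caV(f)\Big)\le1 .
\]
With $t=\pm(\sqrt n\rho)^{-1}$, Markov's inequality gives
\[
\frac{|f-T^nf|}{\sqrt n\,\rho}\prec1+\frac1{\rho^2}\cdot\frac1n\sum_{k=1}^nT^{k-1}\caV(f).
\]
The right side is $O_\prec(1)$, since $n^{-1}\sum_kT^{k-1}$ is a contraction on every
$L^p$. This proves \eqref{eq:step1}.

\smallskip\noindent\emph{Step 2. For any $u_1,\dots,u_N\in L^p$, $p\ge2$, and $n\ge1$,}
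\begin{equation}\label{eq:step2}
\Big\|T^{n-1}\frac1N\sum_iQ_iu_i\Big\|_{L^p}\le\frac{C_p}{\sqrt n}\max_i\|u_i\|_{L^p}.
\end{equation}
Take $h_k=T^{n-k}u_{j_k}$ in \eqref{eq:dk}. For every $k$, the average of $d_k$ over all
sequences is $T^{n-1}N^{-1}\sum_iQ_iu_i$. So this variable is also the average of
$n^{-1}\sum_kd_k$. For each sequence, \eqref{eq:Bu} gives
$\|\sum_kd_k\|_{L^p}\le C_p\sqrt n\max_i\|u_i\|_{L^p}$. Now \eqref{eq:step2} follows from
the triangle inequality.

\smallskip\noindent\emph{Step 3.} For any integer $\ell\ge1$ we have the telescoping sum
\[
X=\sum_{n\in\{1,2,4,\dots,2^{\ell-1}\}}T^{n-1}\frac1N\sum_iQ_i(1-T^n)f_i
\;+\;T^{2^\ell-1}X .
\]
Fix $p$. By \eqref{eq:step2} and \eqref{eq:step1}, each of the first $\ell$ terms has
$L^p$ norm $O_\prec(\rho)$. By \eqref{eq:step2} and tameness, the last term has $L^p$
norm at most $C_p2^{-\ell/2}N^C$. This is at most $\rho$ for a suitable
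$\ell=O(\log N)$. Hence $\|X\|_{L^p}\prec\rho$ for every $p$.
\end{proof}

Together with Lemma \ref{lem:four}, this gives the following. If $|g-m|\prec\theta$, then
for any bounded deterministic numbers $b_i$,
\begin{equation}\label{eq:FA}
\frac1N\sum_ib_iQ_iG_{ii}\prec\Gamma^2+\frac1{\sqrt Nq}.
\end{equation}

\section{Proof of local laws}\label{sec:proof}

\subsection{The self-consistent equation}

\begin{proposition}\label{prop:sce}
Let $\theta\in[\Phi,1]$ be deterministic. If $|g-m|\prec\theta$, then
\[
g-m_\mu(z+g)\prec\caE:=\Phi\,(\alpha+\theta).
\]
\end{proposition}

\begin{proof}
From $y\le\alpha$, $\theta\ge q^{-2}$, $\Phi\ge2q^{-1}(N\eta)^{-1/2}$ and
$\alpha\ge2\sqrt\eta$, we see that
\begin{equation}\label{eq:small}
\Gamma^2+\frac1{\sqrt Nq}+\frac1{q^4}+\Psi^4\le C\caE,\qquad \caE+\Psi^2\le C\theta .
\end{equation}
Iterating $G_{ii}=a_i+a_iZ_iG_{ii}$, and using $\E_iZ_i=0$ and $Z_i\prec\Psi$, we get
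\begin{equation}\label{eq:taylor}
\E_iG_{ii}=a_i+a_i^3\,\E_iZ_i^2+a_i^4\,\E_iZ_i^3+O_\prec(\Psi^4).
\end{equation}

We compute the two moments. We have $\E_iZ_i'Z_i''=0$, and by \eqref{eq:minor} and
\eqref{eq:rows},
\[
\E_i|Z_i''|^2=\frac2{N^2}\sum_{k\ne l}|G^{(i)}_{kl}|^2+\E W_{ii}^2\prec\Gamma^2 .
\]
For $k\ne i$ the variance of $W_{ik}^2$ is $\sigma^2/N+2/N^2$. Also
$N^{-1}\sum_k|G_{kk}-G_{kk}^{(i)}|\prec R_2^2/N\prec\Gamma^2$. Therefore
\[
\E_iZ_i^2=\sigma^2h+O_\prec(\Gamma^2),\qquad h:=\frac1N\sum_kG_{kk}^2 .
\]
Next, $\E_i(Z_i')^3=\sum_k\E(W_{ik}^2-N^{-1})^3\,(G^{(i)}_{kk})^3\prec q^{-4}$ by
\eqref{eq:mom}. Since $Z_i^3-(Z_i')^3\prec\Psi^2|Z_i''|$, it follows that
\[
\E_iZ_i^3\prec q^{-4}+\Psi^2\Gamma\le q^{-4}+\Psi^4+\Gamma^2 .
\]
By \eqref{eq:arM} and \eqref{eq:small}, the expansion \eqref{eq:taylor} becomes
\begin{equation}\label{eq:EG}
\E_iG_{ii}=r_i+\sigma^2h\,r_i^3+O_\prec(\caE).
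\end{equation}

It remains to replace $h$ by $1$. By \eqref{eq:EG}, \eqref{eq:arM} and \eqref{eq:small},
$G_{ii}=M_i+Q_iG_{ii}+O_\prec(\theta)$ and $(Q_iG_{ii})^2\prec\theta$. Square, average,
and use \eqref{eq:FA} with $b_i=M_i$:
\[
h=\frac1N\sum_iM_i^2+\frac2N\sum_iM_iQ_iG_{ii}+O_\prec(\theta)
=\frac1N\sum_iM_i^2+O_\prec(\theta).
\]
By Lemma \ref{lem:det},
$N^{-1}\sum_iM_i^2=m_\mu'(\omega)+O(\sigma^2)=1+O(\alpha+\sigma^2)$. Thus
$\sigma^2(h-1)\prec q^{-2}(\alpha+\theta)\le\caE$.

Now \eqref{eq:split}, \eqref{eq:EG} and \eqref{eq:FA} with $b_i=1$ give
$g=N^{-1}\sum_i(r_i+\sigma^2r_i^3)+O_\prec(\caE)$. The claim follows from
\eqref{eq:mmu}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:av} and Theorem \ref{thm:entry}}

\begin{proof}[Proof of Theorem \ref{thm:av}]
Let $\theta_n:=\Phi^{1-2^{-n}}\in[\Phi,1]$. We show by induction that
$|g-m|\prec\theta_n$ for each fixed $n$. The case $n=0$ follows from Lemma
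\ref{lem:weak}. Assume the bound for $n$. Since $\Phi\le\theta_{n+1}$ and
$\Phi\theta_n=\theta_{n+1}^2$, Proposition \ref{prop:sce} gives
\[
|g-m_\mu(z+g)|\prec\theta_{n+1}(\alpha+\theta_{n+1}).
\]
Fix $E$ and a small $\epsilon>0$. The left side is $CN^4$-Lipschitz in $\eta$. The right
side is at least $N^{-2}$, and its logarithmic derivative is $O(N)$ by Lemma
\ref{lem:det}(3). A union bound over a grid of spacing $N^{-7}$ shows that, with high
probability, the hypothesis of Lemma \ref{lem:stab} holds on $[N^{-1+\tau},3]$ with
$u=g$ and $\theta=N^\epsilon\theta_{n+1}$. This $\theta$ is nonincreasing in $\eta$, and
it is at most $N^\epsilon\sqrt\Phi\le c_*$. Hence $|g-m|\prec\theta_{n+1}$.

Finally, $\theta_n\le N^{2^{-n}}\Phi$ and $n$ is arbitrary, so $|g-m|\prec\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entry}]
We may now take $\theta=\Phi$. Since $y=\eta+\Im m$ and $1/N\le q^{-2}$,
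\[
\Psi+\Phi\le C\Big(\frac1q+\sqrt{\frac{\Im m}{N\eta}}+\frac1{N\eta}\Big).
\]
By \eqref{eq:rows} and \eqref{eq:arM}, $G_{ij}-\delta_{ij}M_i\prec\Psi+\Phi$. By Lemma
\ref{lem:det}(1), $\wt{\mathsf M}_i=M_i/(1-\sigma^2M_i^2)=M_i+O(q^{-2})$. This completes
the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} F. Benaych-Georges and A. Knowles, \emph{Lectures on the local semicircle
law for Wigner matrices}, arXiv:1601.04055.

\bibitem{BT} B. Bercu and A. Touati, \emph{Exponential inequalities for self-normalized
martingales with applications}, Ann. Appl. Probab. 18 (2008), 1848--1869.

\bibitem{Bi} P. Biane, \emph{On the free convolution with a semi-circular distribution},
Indiana Univ. Math. J. 46 (1997), 705--718.

\bibitem{BKZ} O. Bousquet, Y. Klochkov and N. Zhivotovskiy, \emph{Sharper bounds for
uniformly stable algorithms}, COLT 2020, arXiv:1910.07833.

\bibitem{Bu} D. L. Burkholder, \emph{Distribution function inequalities for martingales},
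Ann. Probab. 1 (1973), 19--42.

\bibitem{EKYY1} L. Erd\H{o}s, A. Knowles, H.-T. Yau and J. Yin, \emph{Spectral statistics
of Erd\H{o}s--R\'enyi graphs I: Local semicircle law}, Ann. Probab. 41 (2013),
2279--2375.

\bibitem{EKYY2} L. Erd\H{o}s, A. Knowles, H.-T. Yau and J. Yin, \emph{The local
semicircle law for a general class of random matrices}, Electron. J. Probab. 18 (2013),
no.~59.

\bibitem{EYY} L. Erd\H{o}s, H.-T. Yau and J. Yin, \emph{Universality for generalized
Wigner matrices with Bernoulli distribution}, J. Comb. 2 (2011), 15--81.

\bibitem{FV} V. Feldman and J. Vondr\'ak, \emph{High probability generalization bounds
for uniformly stable algorithms with nearly optimal rate}, COLT 2019, arXiv:1902.10710.

\bibitem{GNT} F. G\"otze, A. Naumov and A. Tikhomirov, \emph{Local semicircle law under
moment conditions. Part I: The Stieltjes transform}, arXiv:1510.07350.

\bibitem{HKR} Y. He, A. Knowles and R. Rosenthal, \emph{Isotropic self-consistent
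equations for mean-field random matrices}, Probab. Theory Related Fields 171 (2018),
203--249.

\bibitem{HK} J. Henheik and A. Knowles, \emph{Bernoulli flow for Erd\H{o}s--R\'enyi
graphs}, arXiv:2609.15566.

\bibitem{LS13} J. O. Lee and K. Schnelli, \emph{Local deformed semicircle law and
complete delocalization for Wigner matrices with random potential}, J. Math. Phys. 54
(2013), 103504.

\bibitem{LS18} J. O. Lee and K. Schnelli, \emph{Local law and Tracy--Widom limit for
sparse random matrices}, Probab. Theory Related Fields 171 (2018), 543--616.

\bibitem{LSSY} J. O. Lee, K. Schnelli, B. Stetler and H.-T. Yau, \emph{Bulk universality
for deformed Wigner matrices}, Ann. Probab. 44 (2016), 2349--2425.

\bibitem{LY} J. O. Lee and I. Yeo, \emph{Local laws and spectral properties of deformed
sparse random matrices}, arXiv:2507.02298.

\bibitem{NN} T. Nguyen-Cung and B. T. Nguyen, \emph{Logarithmic-free moment and
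generalization bounds for uniformly stable algorithms}, arXiv:2608.09870.

\bibitem{Nu} D. Nualart, \emph{The Malliavin calculus and related topics}, 2nd ed.,
Springer, 2006.

\bibitem{Pa} L. A. Pastur, \emph{On the spectrum of random matrices}, Theoret. and Math.
Phys. 10 (1972), 67--74.

\bibitem{Ta} M. Talagrand, \emph{Isoperimetry and integrability of the sum of independent
Banach-space valued random variables}, Ann. Probab. 17 (1989), 1546--1570.

\end{thebibliography}

\end{document}
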